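\documentclass{amsart}

\usepackage{amssymb,amsmath,array}

\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\U}[1]{\mathsf{U}(#1)}
\newcommand{\SP}[1]{\mathsf{Sp}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\OG}[1]{\mathsf{O}(#1)}
\newcommand{\Spin}[1]{\mathsf{Spin}(#1)}
\newcommand{\G}{\mathsf{G}_2}
\newcommand{\F}{\mathsf{F}_4}
\newcommand{\E}[1]{\mathsf{E}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\Lg}{\mathfrak{g}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[The classification of $Sp(1)^k$-reductions]{A short proof of the
classification of representations with $Sp(1)^k$-reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{57S15, 22E46, 53C35}

\begin{document}

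\begin{abstract}
We give a short proof of the theorem of Gorodski and Gozzi which relates
irreducible representations reducing to a finite extension of $\SP1^k$ to
quaternion-K\"ahler symmetric spaces. An elementary rank estimate determines
the reduction, and lifting isometries of the orbit space then produces the
symmetric space. The original proof tacitly assumes that $\SP1^k$ acts
irreducibly. We show that some such assumption is needed, and that it
excludes at most three representations of $\SP1^k$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify one of the classification results in
the metric theory of orbit spaces begun by Gorodski and Lytchak~\cite{GL}.
In their language, orthogonal representations $\tau:H\to\OG W$ and
$\rho:G\to\OG V$ of compact Lie groups are \emph{quotient-equivalent} if
$W/H$ is isometric to $V/G$. If in addition $\dim G<\dim H$, then $\rho$ is a
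\emph{reduction} of $\tau$. It is \emph{minimal} if it has no reduction
itself.

Reductions to finite groups characterize the polar representations, which
come from symmetric spaces by the work of Dadok~\cite{D}. Irreducible
representations of connected groups that reduce to finite extensions of tori
were determined in~\cite{GL2}. Gorodski and Gozzi~\cite{GG} did the same with
$\SP1^k$ in place of a torus, and their result enters the study of reductions
of small dimension in~\cite{GoG}. We prove it in the following form.

\begin{thm}
Let $H$ be a compact connected Lie group, and let $\tau:H\to\OG W$ be
irreducible and non-polar. Let $\rho:G\to\OG V$ be a reduction of $\tau$ with
$G^0$ locally isomorphic to $\SP1^k$, $k>0$.

\emph{(A)} If $G^0$ acts irreducibly on $V$, then $k=3$, $V=\otimes^3\C^2$,
$G\neq G^0$, the cohomogeneity is $7$, and the reduction $\rho$ is minimal.
Moreover, $\tau$ arises by omitting the $\SP1$-factor from the isotropy
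representation of a quaternion-K\"ahler symmetric space $M$ of rank $4$,
according to the following table, in which $n\geq5$:
\[ \begin{array}{|c|c|c|}
\hline
\tau & M & G/G^0\\
\hline
(\SO n\times \SP1,\R^n\otimes_{\R}\Q) & \SO{n+4}/(\SO n\times\SO4) & \mathsf A_1\\
(\SP3,\Lambda^3\C^6\ominus\C^6) & \F/(\SP3\SP1) & \mathsf A_2\\
(\SU6,\Lambda^3\C^6) & \E6/(\SU6\SU2) & \mathsf A_2\\
(\Spin{12},\C^{32}) & \E7/(\Spin{12}\SU2) & \mathsf A_2\\
(\E7,\C^{56}) & \E8/(\E7\SU2) & \mathsf A_2\\
\hline
\end{array}\]

\emph{(B)} The group $G^0$ does act irreducibly on $V$, unless $(G^0,V)$ is
\[ (\SO3,\R^3\oplus\R^3),\qquad(\SO4,\R^4\oplus\R^4)\qquad\mbox{or}\qquad
(\SP1^3,\Q^3), \]
where the last action is
$(x_1,x_2,x_3)\mapsto(q_2x_1\bar q_3,\,q_3x_2\bar q_1,\,q_1x_3\bar q_2)$.
\end{thm}

Here $\mathsf A_1$ and $\mathsf A_2$ are the symmetric groups on two and three
letters. Part~(A) is what is proved in~\cite{GG}. The irreducibility of $G^0$
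is used there throughout the proof, but is missing from the statement. Read
literally, that statement is false: Subsection~\ref{counter} gives
counterexamples with $k=1$ and $k=2$. Part~(B) confines the failure to
cohomogeneities $3$ and $4$. It cannot occur for minimal reductions,
by~\cite[Corollary~1.8]{GL}.

The proof of (A) has two halves, as in~\cite{GG}. The first determines $\rho$
from the boundary of the orbit space, by the dimension count
of~\cite[\S4]{GL}. Nonzero elements of the Lie algebra of $G$ have large rank
on $V$; a bound of this kind is used in~\cite[\S3.3]{GG}. We transfer the
bound to involutions by the familiar device of taking a commutator. This
treats inner and outer involutions and all values of $k$ at once. It requires
neither the theory of stabilizers in general position nor the classification
in low cohomogeneity to which the cases $k\leq2$ lead in~\cite{GL}.

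The second half starts from the observation of~\cite{GG} that the orbit space
has a group $\SP1$ of isometries with flat quotient. We lift this group to $W$
by a later theorem of Mendes~\cite{M}. That theorem holds for every
representation of a compact group, rests on~\cite{AR} and~\cite{S}, and is
independent of~\cite{GG}. The lift commutes with $H$, so $H$ is a normal
subgroup of a polar group and can be read off. This replaces Thorbergsson's
homogeneity theorem, the search through Dynkin's lists of maximal subgroups,
and the elimination of the two false candidates left by that search.

Our terminology is that of~\cite{GL}. Representations are understood to have
finite kernel, and groups are identified with their images. Part~(A) is proved
in Section~\ref{proof} and part~(B) in Section~\ref{reducible}.

\section{Two examples}

All rows of the table do occur, see~\cite[\S2]{GG}. This is not part of the
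Theorem, and we will need it only for the first row.

Both examples below use a classical consequence of the singular value
decomposition. Let $\OG n$, resp.~$\SP n$, act from the left on real,
resp.~quaternionic, $n\times m$ matrices, where $n\geq m$. The orbits of $x$
and $y$ are determined by the Gram matrices $A=x^*x$ and $B=y^*y$, and
\begin{equation}\label{gram}
\max_g\,\langle gx,y\rangle=\tr\sqrt{A^{1/2}BA^{1/2}}.
\end{equation}
Hence the orbit space, with the right action of $\OG m$, resp.~$\SP m$, does
not depend on $n$. If $n>m$, then $\SO n$ has the same orbits as $\OG n$.

\subsection{The Grassmannian family}\label{grass}
Take $m=4$ and divide by $\SP1\subset\OG4$. It follows that, for $n\geq5$,
the representation $(\SO n\times\SP1,\R^n\otimes\R^4)$ reduces to
$(\OG4\times\SP1,\R^4\otimes\R^4)$.

\subsection{A reducible identity component}\label{counter}
Take $m=2$. For unit vectors write $A=\frac12(1+\alpha)$ and
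$B=\frac12(1+\beta)$, where $\alpha$ and $\beta$ are traceless Hermitian. We
norm such matrices by $\alpha^2=|\alpha|^2$, so that $|\alpha|,|\beta|\leq1$.
The square of~(\ref{gram}) is $\mathrm{Re}\tr(AB)+2\sqrt{\det A\det B}$, where
$\det$ is the product of the eigenvalues. So the spherical distance $\delta$
between the two orbits satisfies
\[ \cos2\delta=\langle\alpha,\beta\rangle+\sqrt{1-|\alpha|^2}\sqrt{1-|\beta|^2}. \]
The quotient of the unit sphere is thus a hemisphere of radius $\frac12$, of
dimension $2$ in the real case and $5$ in the quaternionic case.

The group $D\subset\OG2$ of signed permutation matrices acts on
$\alpha\in\R\oplus\R$ as $\OG1\times\OG1$. The group $\U2\subset\SP2$ acts on
$\alpha\in\R^3\oplus\R^2$ as $\SO3\times\SO2$. Therefore
\[ \tau=(\SP2\times\U2,\Q^{2\times2})\quad\mbox{and}\quad
\rho=(\SO n\times D,\R^n\otimes\R^2),\ n=3,4, \]
all have as orbit space the cone over an octant of the $2$-sphere of
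radius~$\frac12$. The cone is not flat, so $\tau$ is non-polar. The octant has
diameter less than $\pi/2$, so $\tau$ is irreducible. (It is one of the
representations of cohomogeneity $3$ studied in~\cite{Str}.) Thus the first two
exceptions in~(B) occur, and (A) fails for them.

\section{Proof of the Theorem: the irreducible case}\label{proof}

From now on $\tau$ and $\rho$ are as in the Theorem, $X=V/G=W/H$ and
$\Gamma=G/G^0$. The Lie algebra of $G$ is
$\Lg=\Lg_1\oplus\cdots\oplus\Lg_k$ with $\Lg_i\cong\mathfrak{sp}(1)$.

\subsection{General facts}
We use the following results on a compact group $K\subset\OG U$.

\begin{enumerate}
\item[(a)] Let $\nu_p$ be the normal space to the orbit at $p$. Then
$U\cong\mathfrak k/\mathfrak k_p\oplus\nu_p$ as $K_p$-modules, and $\nu_p/K_p$
is the tangent cone of $U/K$ at the image of $p$. The point $p$ is
\emph{important} if $\nu_p$ is the sum of a trivial module and a module
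$\R^{\ell+1}$ on whose unit sphere $K_p$ is transitive. The stabilizers on this
sphere are then principal isotropy groups. The space $U/K$ has \emph{boundary}
if there is an important point. If $K$ is connected, then
$\ell\geq1$~\cite[Theorem~IV.3.12]{Br}.

\item[(b)] If $U/K^0$ has no boundary and $U'/K'$ is isometric to $U/K$, then
$\dim U\leq\dim U'$~\cite[Proposition~1.1]{GL}. One may take for $U'$ the fixed
space of a principal isotropy group, acted on by its
normalizer~\cite[\S1.1]{GL}. So in this case $K$ has trivial principal isotropy
groups, and $\dim K=\dim U-\dim U/K\leq\dim K'$ for every such $K'$.

\item[(c)] If $U/K$ is isometric to the orbit space of a representation of a
connected group, then the group of isometries of $U/K^0$ induced by $K$ is
generated by \emph{reflections}, that is, by isometries whose fixed set in the
principal stratum has codimension one~\cite[Proposition~1.2]{GL}.

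\item[(d)] The metric space $U/K$ determines the quotient of the unit sphere
and whether $K$ is irreducible~\cite[\S5]{GL}. The action is polar if and only
if the principal stratum of $U/K$ is flat~\cite[\S2.3]{GL}.

\item[(e)] Every element of the identity component of the isometry group of
$U/K$ is induced by an isometry of $U$ that commutes
with~$K$~\cite[Theorem~A]{M}.

\item[(f)] Suppose $K$ is connected, irreducible and polar of cohomogeneity
$c\geq4$, and preserves no complex structure. Then $K$ is the connected
isotropy group of an irreducible compact symmetric space of rank~$c$. Indeed,
$K$ is a subgroup of such a group with the same orbits~\cite{D}, and in rank at
least $4$ proper subgroups of this kind exist only for Hermitian
spaces~\cite{EH}.
\end{enumerate}

By (b) applied to $H$, the space $X$ has boundary. By (d), the action of $G$
on $V$ is irreducible and that of $G^0$ is non-polar. In the rest of this
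section we assume that $G^0$ is irreducible.

\subsection{A rank estimate}
A faithful irreducible real representation of $\Lg$ is described by its
\emph{type} $(n_1,\ldots,n_k)$, where $n_i\geq2$. Its complexification
consists of $\theta$ copies of $\C^{n_1}\otimes\cdots\otimes\C^{n_k}$, with
$\theta=2$ if an odd number of the $n_i$ are even, and $\theta=1$ otherwise.
Its dimension is $d=\theta n_1\cdots n_k$.

The inequality $d\leq4k+2$ forces $k\leq4$, as $d\geq2^k$. Up to order, its
solutions are
\begin{equation}\label{polar}
(2),\quad(3),\quad(2,2),\quad(5),\quad(2,4),\quad(3,3),\quad(2,2,3),\quad(2,2,2,2).
\end{equation}
The first three are transitive on the unit sphere. The others are the isotropy
representations of $\SU3/\SO3$, of $\G/\SO4$ and of three real Grassmannians.
All of them are polar. So, letting $n_i$ and $d$ refer to $V$, we have
\begin{equation}\label{big}
d\geq4k+3.
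\end{equation}
We write $\rk$ for the rank of a linear map and regard $\Lg$ as a subspace of
$\mathrm{End}(V)$.

\begin{lem}\label{rank}
\emph{(i)} If $Y\in\Lg$ has a nonzero component in $\Lg_i$, then
$\rk Y\geq(1-\frac1{n_i})d$.

\emph{(ii)} Let $w\in G$ be an involution that does not centralize $\Lg_i$, and
put $r=\rk(w-1)$. Then $2r\geq(1-\frac1{n_i})d$. If in addition $w$ normalizes
$\Lg_i$ and $n_i$ is even, then $2r\geq d$.
\end{lem}

\begin{proof}
The $j$th component of $Y$ has eigenvalues $\sqrt{-1}\,y_j\mu_j$ on
$\C^{n_j}$, where $\mu_j$ runs through $n_j-1,n_j-3,\ldots,1-n_j$, and
$y_j\geq0$ vanishes only if the component does. The eigenvalues of $Y$ are the
sums $\sqrt{-1}\sum_jy_j\mu_j$, each counted $\theta$ times. Once the $\mu_j$
with $j\neq i$ are fixed, at most one of the $n_i$ values of $\mu_i$ gives
zero. This proves (i). It also shows that nonzero elements of $\Lg_i$ are
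invertible if $n_i$ is even.

For (ii), choose $Y\in\Lg_i$ not commuting with $w$. The element
\[ Y-wYw=[Y,w-1]\,w \]
of $\Lg$ has rank at most $2r$. Its component in $\Lg_i$ is nonzero, and it
lies in $\Lg_i$ if $w$ normalizes $\Lg_i$. Both claims follow.
\end{proof}

\subsection{Connected part}

\begin{lem}\label{nobdy}
The space $V/G^0$ has no boundary.
\end{lem}

\begin{proof}
Suppose $p$ is important for $G^0$. We claim that some nonzero $Y\in\Lg$
satisfies $\rk Y\leq\rk\ad_Y+2$. If a principal isotropy algebra is nonzero,
any nonzero element of it will do by~(a), since it annihilates the normal
space. Otherwise the identity component of $G_p$ covers $S^\ell$, where
$\ell\geq1$, so it is $S^1$ or $S^3$. For $0\neq Y\in\Lg_p$, the map $\ad_Y$
then has rank $\ell-1$ on $\Lg_p$, and (a) gives
$\rk Y\leq\rk\ad_Y-(\ell-1)+(\ell+1)$, as claimed.

Let $j$ be the number of nonzero components of $Y$, so that $\rk Y\leq2j+2$. If
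$n_i\geq3$ for one of these components, Lemma~\ref{rank} gives $d\leq3k+3$,
against~(\ref{big}). If not, it gives $d\leq4j+4$. Then (\ref{big}) forces
$j=k$, so all $n_i=2$ and $\theta2^k=d=4k+4$. This means $k=3$, $d=16$ and
$\rk Y\leq8$. But at most one of three positive numbers is the sum of the other
two, so at most two of the eight sums $\pm y_1\pm y_2\pm y_3$ vanish. Hence
$\rk Y\geq12$, a contradiction.
\end{proof}

Since $X$ has boundary, $G$ is disconnected. By~(b), $\rho$ is a minimal
reduction and has trivial principal isotropy groups. In particular, $\Gamma$
acts effectively on $V/G^0$.

\subsection{Nice involutions}
By (c), $\Gamma$ is generated by reflections. Each reflection has a
representative $w\in G$ that fixes a $G^0$-principal point $p$ and acts on
$\nu_p$ as the reflection in a hyperplane. As $\nu_p$ meets all orbits, $w^2$
fixes a $G$-principal point, so $w^2=1$. Following~\cite{GL}, we call $w$ a
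\emph{nice involution}.

Let $a$ be the number of pairs of ideals $\Lg_i$ that $w$ interchanges, and
$b$ the number of ideals that it normalizes without centralizing. Since
$V\cong\Lg\oplus\nu_p$,
\[ r=\rk(w-1)=\rk(\Ad_w-1)+1=3a+2b+1. \]

\begin{lem}\label{nice}
The type of $V$ is $(7)$ or $(2,2,2)$. In the second case, $(a,b)=(1,0)$ for
every nice involution.
\end{lem}

\begin{proof}
If $a=b=0$, the $(-1)$-eigenspace of $w$ is a $G^0$-invariant line, which is
impossible. Next, $2a+b\leq k$ gives $2r\leq4k+2<d$. So Lemma~\ref{rank} shows
that $n_i$ is odd for the ideals counted by $b$. Interchanged ideals have the
same $n_i$. Hence
\[ d=m\,s_1^2\cdots s_a^2\,t_1\cdots t_b, \]
where the $s_i\geq2$ and the odd numbers $t_i\geq3$ are the entries of the type
at these two kinds of ideals, and $m$ is the dimension of the real
representation whose type consists of the remaining entries. Note that
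$m\leq4$ only if that type is empty ($m=1$), or is $(3)$ ($m=3$), or is $(2)$
or $(2,2)$ ($m=4$).

By Lemma~\ref{rank}, $4^a\leq d\leq4r$ if $b=0$, and $4^a3^b\leq d\leq3r$ if
$b>0$. For $a+b=3$ these inequalities would give $64\leq40$, $48\leq27$,
$36\leq24$ or $27\leq21$. They also fail for $a+b>3$, since raising $a$ or $b$
by one at least triples the left side and adds at most $12$ to the right side.
In the five remaining cases, Lemma~\ref{rank} yields:
\[ \begin{array}{|c|c|c|l|}
\hline
(a,b)&r&\mbox{inequality}&\mbox{possible types}\\
\hline
(2,0)&7&ms_1^2s_2^2\leq28&(2,2,2,2)\\
(1,1)&6&ms_1^2t_1\leq18&(2,2,3)\\
(0,2)&5&mt_1(t_2-1)\leq10,\ \ t_1\leq t_2&(3,3)\\
(0,1)&3&m(t_1-1)\leq6&(3),\ (5),\ (7),\ (3,3)\\
(1,0)&4&ms_1(s_1-1)\leq8&(3,3),\ (2,2),\ (2,2,3),\\
&&&(2,2,2),\ (2,2,2,2)\\
\hline
\end{array}\]
Only $(7)$ and $(2,2,2)$ are not in the list~(\ref{polar}).
\end{proof}

\subsection{Harmonic cubics}
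We rule out type $(7)$ by examining one tangent cone of $X$. (One could instead
quote~\cite[Theorem~1.11]{GL}.) In this case $G$ is the whole normalizer
$\SO3\times\{\pm1\}=\OG3$ of $G^0$, acting on harmonic cubics in three
variables. A rotationally symmetric cubic of norm one has isotropy group
$\OG2$. Its slice representation in the unit sphere is $\C\oplus\C$, where
rotations act with weights $2$ and $3$ and a reflection acts by conjugation.
By (a) and (d), $H$ has a slice representation $(L,N)$ in the unit sphere of
$W$ with the same orbit space.

Let $\mathcal O_2$ and $\mathcal O_3$ be the $L$-orbits that correspond to the
unit circles of weights $2$ and~$3$. The spherical distances from any unit
vector of $N$ to $\mathcal O_2$ and to $\mathcal O_3$ add up to $\pi/2$. So the
quotient of the unit sphere has diameter $\pi/2$, and $L$ fixes no nonzero
vector. The inner product is therefore nonpositive with mean zero on
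$\mathcal O_2\times\mathcal O_3$, whence $\mathcal O_2\perp\mathcal O_3$. Let
$E$ be the span of $\mathcal O_2$ and $F=E^\perp$. The statement on distances
now shows that $\mathcal O_2$ and $\mathcal O_3$ are the unit spheres of $E$
and $F$.

Take $u\in\mathcal O_2$ and $v\in\mathcal O_3$. Comparing tangent cones with
those for $\OG2$, we see that $E/L_v$ is a sector of angle $\pi/3$ and $F/L_u$
is a sector of angle $\pi/2$. The actions of $L_v$ on $\mathcal O_2$ and of
$L_u$ on $\mathcal O_3$ have the same slice representations, namely those of
$L$ on $\mathcal O_2\times\mathcal O_3$. So their two non-principal orbits have
the same codimensions $\ell_\pm+1$. Up to trivial summands these are slice
representations of $H$, so $\ell_\pm\geq1$ by~(a). Put
$\ell=\frac12(\ell_++\ell_-)$.

For a sector of angle $\pi/g$, a great circle normal to a principal orbit
carries $g$ focal points of multiplicity $\ell_+$ and $g$ of multiplicity
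$\ell_-$. The total multiplicity is twice the dimension of the orbit. Hence
\[ e:=\dim E=3\ell+2,\qquad\dim F=2\ell+2, \]
and $\ell$ is a positive integer. By the list of transitive groups on
spheres~\cite[7.13]{Be}, $L$ has a connected simple subgroup $K$ acting on $E$
as $\SO e$, $\SU{e/2}$, $\SP{e/4}$, $\G$ ($e=7$), $\Spin7$ ($e=8$) or $\Spin9$
($e=16$). No subgroup of $L$ that is transitive on $\mathcal O_2$ fixes a
nonzero vector of $F$, because $\dim E/L_v=2$. So $K$ has a nontrivial
representation of dimension less than $e$. For $e\geq5$ this leaves $\SP2$,
$\SU4$, $\Spin7$ and $\Spin9$, and the last is excluded by $e\equiv2\bmod3$.
Thus $e=8$, $\dim F=6$, and $K$ contains a copy of $\SP2$ that is transitive
on~$\mathcal O_2$. But every $6$-dimensional real representation of $\SP2$ has
a nonzero fixed vector. This is a contradiction.

\subsection{The group of components}
We now know that $k=3$, $V=\otimes^3\C^2$ and $\dim X=16-9=7$. Let
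$S\cong\SP1$ be the centralizer of $G^0$ in $\OG V$.

\begin{lem}\label{comp}
The group $G$ commutes with $S$, and $\Gamma$ is $\mathsf A_1$ or
$\mathsf A_2$.
\end{lem}

\begin{proof}
Let $w$ be a nice involution. By Lemma~\ref{nice} we may number the ideals so
that $w$ interchanges $\Lg_1$ and $\Lg_2$ and centralizes $\Lg_3$. Write
$V=\R^4\otimes\R^4$, where $\Lg_1\oplus\Lg_2=\mathfrak{so}(4)$ acts on the
first factor, and $\Lg_3$ and $S$ act on the second. All involutions of
$\mathfrak{so}(4)$ that interchange its two ideals are conjugate under inner
automorphisms, so each is induced by a hyperplane reflection $\sigma\in\OG4$.
Thus $w=(\sigma\otimes1)z$ for some such $\sigma$ and some $z\in S$. From
$w^2=1$ we get $z=\pm1$, so $w$ commutes with $S$. Since $G^0$ and the nice
involutions generate $G$, the first claim follows.

An element of $G$ that normalizes each $\Lg_i$ induces an inner automorphism of
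$\Lg$, so it lies in $G^0(G\cap S)$. Now $G\cap S$ is central in $S$, hence
equal to $\{\pm1\}\subset G^0$. So $\Gamma$ permutes the three ideals
faithfully, and it contains a transposition.
\end{proof}

\subsection{Lifting the symmetries}
By Lemma~\ref{comp}, $S$ acts on $X$ by isometries. The group $G^0S$ is
$\SO4\times\SO4$ acting on $\R^4\otimes\R^4$, which is polar with Weyl group
$\mathsf D_4$. Therefore
\begin{equation}\label{flat}
X/S=(\R^4/\mathsf D_4)/\Gamma
\end{equation}
has dimension $4$ and is flat on its principal stratum. In particular, $S$ acts
nontrivially on $X$.

Let $Z$ be the centralizer of $H$ in $\OG W$. By Schur's lemma, it is $\OG1$,
$\U1$ or $\SP1$. By~(e), its image in the isometry group of $X$ contains that
of $S$. Hence $Z\cong\SP1$ and the two images coincide, so that
\[ W/HZ=X/S. \]
By (d), the connected irreducible group $HZ$ is polar of cohomogeneity $4$. Its
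commutant is the center $\R$ of $\mathrm{End}_H(W)\cong\Q$, so it preserves no
complex structure. By~(f), $HZ$ is the isotropy group of a simply connected
irreducible compact symmetric space $M$ of rank~$4$.

\subsection{Conclusion}
Since $Z$ acts by quaternionic scalars and $H$ acts quaternion-linearly, $M$ is
quaternion-K\"ahler. Since $H\cap Z$ is finite, $H$ is the factor of the
isotropy group complementary to $Z$. The spaces of rank $4$ in Wolf's list
(\cite{W}, \cite[14.52]{Be}) are those of the table, together with the
Grassmannian with $n=4$. The latter is excluded by $\dim H>9$.

To find the last column, we compare volumes of unit balls about the vertex. If
$M$ is exceptional, then $X/S$ is a Weyl chamber of type $\F$. So (\ref{flat})
gives $|\Gamma|\geq1152/192=6$, and $\Gamma=\mathsf A_2$. If $M$ is a
Grassmannian, then Subsection~\ref{grass} shows that $X$ is isometric to the
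quotient of $V/G^0$ by an involution. As $\Gamma$ acts effectively on $V/G^0$,
we get $|\Gamma|\leq2$, and $\Gamma=\mathsf A_1$. This proves~(A).\qed

\section{Proof of the Theorem: the reducible case}\label{reducible}

Assume now that $G^0$ is reducible. \emph{Submodule} will mean
$G^0$-submodule. Since $G$ is irreducible, it permutes the isotypical
components transitively. So none of them is trivial, and every irreducible
submodule has dimension at least~$3$. The action of $G$ on submodules factors
through its action on $V/G^0$. By~(c), some $w\in G$ that induces a reflection
therefore moves some irreducible submodule. The next lemma is in the spirit
of~\cite[\S6]{GL}.

\begin{lem}\label{mirror}
Let $w\in G$ induce a reflection of $V/G^0$, and let $U$ be an irreducible
submodule with $wU\neq U$. Then there is an orthogonal decomposition
$V=V_1\oplus V_2\oplus V'$ into submodules such that $V_1\cong U$, $w$
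interchanges $V_1$ and $V_2$, and:
\begin{enumerate}
\item[(i)] $G^0$ is transitive on the unit sphere of $V_1$;
\item[(ii)] $w$ preserves every submodule of $V'$;
\item[(iii)] $V'$ contains no copy of $V_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $w^2$ acts trivially on $V/G^0$, and there is a smooth hypersurface
in $V$ on which $f=f\circ w$ for every $G^0$-invariant polynomial $f$. Let
$f_U$ be the squared norm of the projection to $U$. The invariant quadratic
form $q=f_U-f_U\circ w$ is nonzero, and $q\circ w=-q$. Let $V_1$ and $V_2$ be
the sums of its eigenspaces with positive and negative eigenvalues, and let
$V'$ be its kernel. Since $q\leq0$ on $U^\perp$, the projection $V_1\to U$ is
injective, hence an isomorphism. Thus $q$ is a multiple of $|v_1|^2-|v_2|^2$.
This polynomial is irreducible and vanishes on our hypersurface, so it divides
every $f-f\circ w$. Consequently
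\[ f(v)=f(wv)\quad\mbox{whenever $|v_1|=|v_2|$.} \]

Recall that invariant polynomials separate orbits. If $f$ depends only on
$v_1$, then $f\circ w$ depends only on $v_2$, so $f$ is constant on the spheres
of $V_1$. This gives~(i). Taking $v\in V'$ gives~(ii). Finally, let
$\varphi:V_1\to V'$ be equivariant and put
$f(v)=\langle\varphi(v_1),v'\rangle$. Then $f$ is odd in $v_1$, whereas
$f\circ w$ does not depend on $v_1$. Hence $\varphi=0$, which is~(iii).
\end{proof}

If $j$ of the ideals act nontrivially on $U$, then $\dim U\leq3j+1$ by~(i). So
the list~(\ref{polar}) shows that $U$ has type $(2)$, $(3)$ or $(2,2)$ with
respect to these ideals. Each of them is by itself transitive on the unit
sphere of $U$. All irreducible submodules have the same type as $U$.

Suppose $V$ is isotypical. Then $V\cong U\oplus U$ by~(iii). For type $(2)$,
the group $G$ lies in the normalizer $\SP1\SP2$ of $G^0$. This group is
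connected, so it preserves the orientation of $S^7/G^0=S^4$ and induces no
reflections. Types $(3)$ and $(2,2)$ give the first two exceptions in~(B).

Suppose $V$ is not isotypical. Then some reflection moves an isotypical
component, and (iii) shows that this component is irreducible. So $V$ is a sum
of pairwise inequivalent irreducible submodules. By~(ii), each reflection
permutes them trivially or by a transposition. Being transitive on the
summands, $G$ therefore induces their full symmetric group. No ideal $\Lg_i$
acts on exactly one summand. Otherwise every summand would have such an ideal,
the $G^0$-orbits would be products of spheres, and $G^0$ would be polar.

Since the summands are inequivalent, they must then have type $(2,2)$. They
form the edges of a simple graph with vertices $\Lg_1,\ldots,\Lg_k$, in which
every vertex has degree at least two. Some two edges meet, so by symmetry any
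two edges meet. The only such graph is the triangle, which gives the third
exception. This proves~(B).\qed

\end{document}
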